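# Counting the Wilf Classes of Pattern-Avoiding Involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two patterns are Wilf-equivalent for involutions if they are avoided by equally many involutions of every length. The classes have been listed for patterns of length at most seven, but little has been known about their number in general. In this paper, we prove that the $k!$ patterns of length $k$ fall into at least $k!\exp(-O(k^{3/4}\log^8k))$ classes, which determines their number up to a subexponential factor. We construct patterns that store an almost arbitrary permutation together with a list of switches. An involution containing such a pattern also contains its inverse, and we use the overlaps between the two to compute the first effect of each switch on the counting sequence. An entropy argument then sets the switches so that the counting sequence reveals nearly all of the stored information.

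## 1. Introduction

We view a permutation $\rho$ as the set of points $(i,\rho(i))$, calling $i$ the *position* and $\rho(i)$ the *value* of the point. An *occurrence* of a pattern $\beta$ in $\rho$ is a map from the entries of $\beta$ to the points of $\rho$ that preserves the order of positions and the order of values. If there is one, $\rho$ *contains* $\beta$, and otherwise it *avoids* $\beta$. The *mirror image* of $(i,j)$ is $(j,i)$, and an *involution* is a permutation closed under taking mirror images.

Let $\operatorname{Av}^I_n(\beta)$ be the set of involutions of length $n$ avoiding $\beta$. Patterns $\beta$ and $\beta'$ are *Wilf-equivalent for involutions* if $|\operatorname{Av}^I_n(\beta)|=|\operatorname{Av}^I_n(\beta')|$ for all $n$. We write $W_k$ for the number of equivalence classes of patterns of length $k$.

Simion and Schmidt [14] showed that $W_3=2$. The value $W_4=8$ follows from work of Guibert [9], Guibert, Pergola, and Pinzani [10], and Jaggard [11]. Bousquet-Mélou and Steingrímsson [6] carried the equivalences of Backelin, West, and Xin [2] over to involutions, and Dukes, Jelínek, Mansour, and Reifegerste [7] completed the classification through length seven. Six of the eight classes of length four have now been enumerated, the latest four by Bóna, Homberger, Pantone, and Vatter [4] and by Bean, Guttmann, and Pantone [3].

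For general $k$, this literature supplies equivalences, and hence upper bounds on $W_k$. Inequivalences have mostly been established by computing terms, one length at a time, and we know of no earlier lower bound on $W_k$ that grows even exponentially. There is reason for caution: inside some permutation classes, Wilf classes are exponentially scarcer than patterns, a strong form of the *Wilf collapse* studied by Albert, Jelínek, and Opler [1]. We prove that no exponential collapse occurs for involutions.

**Theorem 1.** *There is a constant $C$ such that, for all sufficiently large $k$,*
$$k!\,\exp\!\big(-Ck^{3/4}\log^8k\big)\;\le\;W_k\;\le\;k!.$$
*Moreover, the lower bound is attained by a set of patterns whose counting sequences differ pairwise at lengths below $2k$. In particular, $(W_k/k!)^{1/k}\to1$.*

The closest earlier approach is that of Ray and West [13], who studied ordinary Wilf-equivalence by counting the permutations of length $k+2$ that contain a given pattern. We also count short objects containing a pattern, but we never compute these counts in full. We compute only the difference between two patterns, at the first length where it can be nonzero. The mechanism is particular to involutions: the mirror image of one part of a pattern can land on another part and measure it.

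In Section 2 we construct patterns $\beta(\pi,\xi)$ from a permutation $\pi$ of length $k-o(k)$ and a list $\xi$ of switches. They are skew sums with an inverse, a construction used for growth rates in [4]. In Section 3 we show that switch $t$ has no effect on the counting sequence before a certain length $n_t$, and that at this length it changes the count by an explicit number $S_t(\pi)$. In Section 4 we show that these numbers determine $\pi$, and then choose the switches.

## 2. Constructing the patterns

The *sum* $\sigma\oplus\tau$ places $\tau$ northeast of $\sigma$, and the *skew sum* $\sigma\ominus\tau$ places it southeast. A sum of two nonempty permutations is skew indecomposable. We write $\iota_r$ and $\delta_r$ for the increasing and decreasing permutations of length $r$.

### 2.1. The data

Throughout, $k$ is sufficiently large. Set
$$m=k-\lceil k^{3/4}\log^7k\rceil,\qquad N=\lceil m^{1/4}\rceil,\qquad s=\lceil3\log_2m\rceil,$$
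$$T=Ns^2,\qquad E=2T+2,\qquad L=E+4,\qquad r=\lceil50\sqrt m\,\rceil .$$
The numbers $T$, $E$, and $L$ are $O(m^{1/4}\log^2m)$, and so are $o(\sqrt m)$.

Call a permutation of length $m$ *generic* if it has no monotone subsequence longer than $3\sqrt m$ and contains no involution longer than $m^{3/4}$.

**Lemma 2.** *At least $m!/2$ permutations of length $m$ are generic.*

*Proof.* A uniformly random permutation of length $m$ contains a given pattern of length $\ell$ with probability at most $\binom m\ell/\ell!\le(e^2m/\ell^2)^\ell$. For $\ell=\lceil3\sqrt m\rceil$ this tends to $0$. There are at most $2^\ell\ell^{\ell/2}$ involutions of length $\ell$, so the probability of containing one longer than $m^{3/4}$ is at most $\sum_{\ell>m^{3/4}}(2e^2m^{-1/8})^\ell$, which also tends to $0$. ∎

### 2.2. The patterns

Fix a generic $\pi$ and a list of *switches* $\xi\in\{0,1\}^T$.

**Blocks.** Let $Z$ be the sum of $L$ copies of $\delta_L$, which we call *long layers*. Define
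$$K=Z\oplus1\oplus21\oplus Z,\qquad \overline K=Z\oplus21\oplus1\oplus Z .$$
These are distinct, and each is the rotation of the other by $180^\circ$. For $1\le t\le T$, let $K_t=K$ if $\xi_t=1$ and $K_t=\overline K$ if $\xi_t=0$. Put
$$\Lambda=\iota_r\ominus\iota_r\ominus K\ominus\iota_r,\qquad \Lambda_t=\iota_r\ominus\iota_{r-t}\ominus K_t\ominus\iota_r .$$
We call $\Lambda_t$ *block $t$*. The four parts of $\Lambda$ or $\Lambda_t$ are, in order, its *first run*, *second run*, *key*, and *third run*.

**The permutation $A_0$.** Divide $1,\dots,T$ into $s$ consecutive intervals of size $Ns$, called *rounds*. Cut $\pi$ into $N$ *strips*, each consisting of at most $\lceil m/N\rceil$ consecutive positions. Immediately before each strip insert $s^2$ blocks, $s$ from each round, using every block once and in an arrangement independent of $\pi$ and $\xi$.

Each block occupies consecutive positions and consecutive values. All blocks lie above $\pi$, and each lies above the blocks to its left. The result is $A_0$, and the entries coming from $\pi$ are its *data*. A decreasing subsequence meets at most one block, so
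$$\text{every decreasing subsequence of }A_0\text{ has length at most }3\sqrt m+L+3\le4\sqrt m. \tag{1}$$

**The permutation $B_0$.** Let $d=\lceil m/N\rceil+s^2|\Lambda|$, and let $a\in\{9d,9d+1\}$ be chosen below. We obtain $B_0$ by adding the following entries to $\Lambda$.

- The *floor* has value $1$, and its position is between the first and second runs.
- The $a+1$ *marks* form a decreasing sequence to the right of $\Lambda$, with values between those of the first and second runs.
- The *probe* has value $2$, and its position is between the last two marks.

For example, with $r=a=2$ and a single entry in place of the key, $B_0$ would be
$$\underbrace{11\;12}_{\text{run}}\;\underbrace{1}_{\text{floor}}\;\underbrace{6\;7}_{\text{run}}\;\underbrace{5}_{\text{key}}\;\underbrace{3\;4}_{\text{run}}\;\underbrace{10\;9}_{\text{marks}}\;\underbrace{2}_{\text{probe}}\;\underbrace{8}_{\text{mark}} .$$

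**The pattern.** Choose $a$ so that $g=(k-|A_0|-|B_0|)/2$ is an integer, and define
$$A=\delta_g\oplus A_0,\qquad B=\delta_g\oplus B_0,\qquad \beta=\beta(\pi,\xi)=A\ominus B^{-1}.$$
The two copies of $\delta_g$ are the *guards*. The pattern $\beta$ has length $k$. The number of its entries that are neither guard nor data is
$$\Gamma=|A_0|+|B_0|-m=O(m^{3/4}\log^6m).$$
Since $2g=k-m-\Gamma$, our choice of $m$ gives
$$g\ge2\Gamma+2m^{3/4}. \tag{2}$$
Finally, define
$$n_t=2(|A|+a+2+t)\qquad(1\le t\le T).$$
These lengths do not depend on $\pi$ or $\xi$, and $n_1<\dots<n_T<2k$.

## 3. Counting short involutions that contain the pattern

In this section, $\rho$ is an involution of length at most $n_T$. By reflecting the copy of $B^{-1}$, we regard an occurrence of $\beta$ in $\rho$ as a pair $(\varphi,\psi)$ of occurrences of $A$ and $B$ such that
$$\text{every position of either occurrence is less than every value of the other.} \tag{3}$$
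The occurrence of $\beta$ itself consists of $\varphi(A)$ and the mirror image of $\psi(B)$. We call the points of $O=\varphi(A)\cap\psi(B)$ *shared*.

### 3.1. Addresses

**Lemma 3.** *For every occurrence $(\varphi,\psi)$ there is a unique $t$, its* address*, for which the following hold.*

*(a) The set $\varphi(A)$ is disjoint from its mirror image. The occurrence of $\beta$ and its mirror image together have $2k-2|O|$ points.*

*(b) Every shared point lies in both guards, or lies in corresponding parts of $\varphi(\Lambda_t)$ and $\psi(\Lambda)$, or is both the probe and a data point to the right of block $t$.*

*(c) Some guard point is shared, and at most $T$ points of $\varphi(\Lambda_t)$ are not shared.*

*Proof.* Let $\Omega$ be the set of points of the occurrence of $\beta$ whose mirror images also belong to it. The occurrence and its mirror image have $2k-|\Omega|$ points, so
$$|\Omega|\ge2k-n_T=2(g+|\Lambda|+1-T)>2g. \tag{4}$$

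Suppose that $\Omega$ misses one of the guards. It then has at most $g$ guard points, and at most $\Gamma$ points that are neither guard nor data. We count its data points according to their mirror images.

- Those whose mirror images are data points form an involution, so there are at most $m^{3/4}$ of them.
- Those whose mirror images lie in the remaining guard form a decreasing sequence, so there are at most $3\sqrt m$ of them.
- There are at most $\Gamma$ others.

By (2), this gives $|\Omega|\le2g$, contradicting (4). Hence $\Omega$ meets both guards, and by (4) it also has a point outside them.

Write $\Omega=\Omega_A\ominus\Omega_B$ according to the two parts of $\beta$. One of these parts has both guard and non-guard points, so it is skew indecomposable and has at least two points. Reflection exchanges the first and last skew components of $\Omega$. The other part is therefore not decreasing, so it too has a non-guard point and is skew indecomposable. Thus reflection exchanges $\Omega_A$ and $\Omega_B$. This proves (a), with $O=\Omega_A$ and
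$$|O|\ge g+|\Lambda|+1-T. \tag{5}$$

The first sum component of $O$ consists of its guard points, whether we view $O$ in $A$ or in $B$. So guard points are shared only with guard points, and at least $|\Lambda|+1-T$ points are shared between $\varphi(A_0)$ and $\psi(B_0)$. By (1), at most $4\sqrt m$ of these are marks. Hence at most $T+4\sqrt m+1$ points of $\psi(\Lambda)$ are not shared.

Each run of $\psi(\Lambda)$ contains at most $3\sqrt m$ data points, so it contains more than $2L+2$ points from the blocks of $\varphi(A_0)$. Points from different runs form inversions, so all these points lie in one block, say block $t$. An increasing subsequence of that block lies in one of its four parts, and its key has no increasing subsequence longer than $2L+2$. We therefore obtain shared points $z_1,z_2,z_3$, where $z_i$ lies in the $i$th run of both $\varphi(\Lambda_t)$ and $\psi(\Lambda)$.

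The following table gives the location of each point of $\psi(B_0)$ relative to these three points. The symbol $\sim$ means equal, northeast, or southwest.

| Point of $\psi(B_0)$ | $z_1$ | $z_2$ | $z_3$ |
|---|---|---|---|
| first run | $\sim$ | NW | NW |
| second run | SE | $\sim$ | NW |
| key | SE | SE | NW |
| third run | SE | SE | $\sim$ |
| probe | SE | SE | SE |
| floor or mark | SE | $\sim$ | $\sim$ |

In $\varphi(A_0)$, the four parts of block $t$ have the first four types, and the data to its right have the fifth. Every other point has type $(\sim,\sim,\sim)$. Comparing types proves (b). Part (c) follows from (b) and (5), and these properties determine $t$. ∎

Let $z_0$ be a shared guard point. By (3), every position in $\varphi(A)\cup\psi(B)$ is less than the value of $z_0$. We will use two consequences repeatedly:
$$\begin{gathered}\varphi(A_0)\cup\psi(B_0)\text{ lies above the diagonal,}\\ \text{the mirror image of }\varphi(A)\cup\psi(B)\text{ lies lower than }z_0.\end{gathered} \tag{6}$$

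### 3.2. The shortest involutions with a given address

Let $P=|A_0|$. For $1\le i\le P$, let $h(i)=A_0(i)$ if this entry is data, and let $h(i)=0$ otherwise. Let $x_t$ be the last position of block $t$ in $A_0$. Define
$$M_\pi(y)=\sum_{y'=y+1}^{P}\ \max_{y<i\le y'}h(i),\qquad S_t(\pi)=\sum_{y=x_t}^{P}\binom{y-x_t+a-1}{a-1}M_\pi(y).$$
Neither quantity depends on $\xi$.

**Proposition 4.** *An involution with an occurrence of address $t$ has length at least $n_t$. The number of such involutions of length exactly $n_t$ is $\xi_tS_t(\pi)$.*

*Proof.* Lemma 3(b) gives $|O|\le g+|\Lambda|-t+1$. By Lemma 3(a), the length is at least $2k-2|O|\ge n_t$.

If equality holds, then the entire guard, all of block $t$, and the probe are shared. In particular $K_t=K$, so $\xi_t=1$. Moreover, $\rho$ consists of $\tau=\varphi(A)\cup\psi(B)$ and its mirror image. The lowest point of $\tau$ is shared, so (3) gives $\rho=\tau\ominus\tau^{-1}$.

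The permutation $\tau$ is obtained from $A$ by lengthening the second run of block $t$ to $r$ and adding the floor and the marks. The position of the floor and the values of the marks are forced. It remains to choose the positions of the marks and the value of the floor.

Say that gap $y$ lies immediately to the right of position $y$ of $A_0$. The marks occupy gaps
$$x_t\le y_1\le\dots\le y_a\le y_{a+1}\le P.$$
The floor lies above the guard and below some data point between the last two marks, so its value can be chosen in $\max_{y_a<i\le y_{a+1}}h(i)$ ways.

Conversely, when $\xi_t=1$, each such choice gives an involution of length $n_t$ with an occurrence of address $t$. Different choices give different permutations $\tau$, because the floor is recognized by its position and the marks by their values. For $y_a=y$ there are $\binom{y-x_t+a-1}{a-1}$ choices of $y_1,\dots,y_{a-1}$, and summing gives $S_t(\pi)$. ∎

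### 3.3. Comparing occurrences

Given an occurrence $(\varphi,\psi)$, consider $\varphi(A)$, the marks of $\psi$, and the mirror images of these two sets. The four sets are pairwise disjoint by Lemma 3 and (6), and together they have $2|A|+2(a+1)$ points. We call the remaining points of $\rho$ *stray* for this occurrence. There are at most $2T+2=E$ stray points.

We also record an elementary fact. Suppose that two occurrences of a pattern $\sigma$ lie in a set of at most $|\sigma|+e$ points. If the same point is the image of one entry under the first and of another entry under the second, then
$$\text{the two entries differ by at most }e\text{ in position and by at most }e\text{ in value.} \tag{7}$$
Indeed, if the point has rank $j$ in the set in either order, then both entries have rank between $j-e$ and $j$ in $\sigma$.

**Lemma 5.** *Let $(\varphi,\psi)$ and $(\varphi',\psi')$ be occurrences in $\rho$. For each run $R$ of each block, $|\varphi(R)\cap\varphi'(R)|>T$. The two occurrences have the same address.*

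*Proof.* The set $\varphi'(A_0)$ lies above the diagonal. By (6), a point above the diagonal and outside $\varphi(A_0)$ is either stray for $(\varphi,\psi)$ or lies in one of three decreasing sequences: the guard of $\varphi$, its mirror image, or the marks of $\psi$. By (1),
$$|\varphi'(A_0)\setminus\varphi(A_0)|\le12\sqrt m+E\le e,\qquad\text{where }e=\lceil13\sqrt m\,\rceil .$$
Discard the first and last $e$ entries of $R$. At most $e$ of the remaining entries are sent by $\varphi'$ outside $\varphi(A_0)$. By (7), the others are sent into $\varphi(R)$. Hence $|\varphi(R)\cap\varphi'(R)|\ge r-T-3e>T$.

Suppose that the addresses are $u$ and $u'$, with $u\ne u'$. By the previous paragraph and Lemma 3(c), each of the first two runs of block $u$ has a point common to that run under $\varphi$, under $\varphi'$, and to the corresponding run of $\psi(\Lambda)$. The marks of $\psi$ therefore have values within the range spanned by $\varphi'(\Lambda_u)$.

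This range lies above the guard of $\varphi'$ and, by (6), above the mirror image of $\varphi'(A)\cup\psi'(B)$. It contains no mark of $\psi'$, since those have values within the range of $\varphi'(\Lambda_{u'})$. Thus every mark of $\psi$ lies in $\varphi'(A_0)$ or is stray for $(\varphi',\psi')$. This gives $a+1\le4\sqrt m+E$, contradicting $a\ge9m/N$. ∎

We may now speak of the address of an involution that contains $\beta$ and has length at most $n_T$. The next lemma shows that the keys of all other blocks are isolated.

**Lemma 6.** *Suppose that $\rho$ has address $u\ne t$. Let $X$ be the union of the sets $\varphi(K_t)$ over all occurrences $(\varphi,\psi)$ in $\rho$. Then $|X|\le|K|+E$, and no occurrence of $\beta$ uses the mirror image of a point of $X$.*

*Proof.* Fix any occurrence $(\varphi,\psi)$, and let $z\in X$. By Lemma 5, $z$ lies southeast of a point in the second run of $\varphi(\Lambda_t)$ and northwest of a point in its third run.

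The only points of $\varphi(A)$ in such a location belong to $\varphi(K_t)$. By (6), $z$ is not the mirror image of a point of $\varphi(A)\cup\psi(B)$. Furthermore, $z$ lies northeast of the shared guard points and has type $(\sim,\sim,\sim)$ relative to the points $z_1,z_2,z_3$ in block $u$. The table in Lemma 3 then shows that $z\notin\psi(B)$.

It follows that $z$ belongs to $\varphi(K_t)$ or is stray, which proves the bound. It also follows that the mirror image of $z$ lies neither in $\varphi(A)$ nor in the mirror image of $\psi(B)$, which proves the second assertion. ∎

### 3.4. Turning a switch

We now cancel the involutions of every other address. As in the cluster method of Goulden and Jackson [8], we apply inclusion–exclusion to sets of marked occurrences.

**Proposition 7.** *Let $\beta^0$ and $\beta^1$ be the patterns obtained by setting $\xi_t=0$ and $\xi_t=1$, with $\pi$ and all other switches fixed. Then*
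$$|\operatorname{Av}^I_n(\beta^0)|-|\operatorname{Av}^I_n(\beta^1)|=\begin{cases}0,&n<n_t,\\ S_t(\pi),&n=n_t.\end{cases}$$

*Proof.* By Proposition 4 and Lemma 5, it suffices to show that, for $n\le n_t$, the two patterns are contained in equally many involutions of length $n$ with address different from $t$. For either pattern, this number is
$$\sum_{(\rho,\mathcal S)}(-1)^{|\mathcal S|-1},$$
where $\rho$ ranges over those involutions and $\mathcal S$ ranges over the nonempty sets of occurrences in $\rho$. We give a bijection between the pairs for $\beta^0$ and the pairs for $\beta^1$ that preserves $|\mathcal S|$.

Call a long layer of $K_t$ *fixed* if all members of $\mathcal S$ agree on it. For two entries in different long layers, the difference in position and the difference in value sum to at least $2L>2E$. By Lemma 6 and (7), different long layers therefore use disjoint sets of points of $X$. Every long layer uses at least $L$ points, and one that is not fixed uses at least $L+1$. Since $|X|\le2L^2+3+E$, at most $E+3<L$ long layers are not fixed.

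Number the long layers on each side of the key from $1$ to $L$, working outward from its center. By the count above, there is a least $i$ for which both layers numbered $i$ are fixed. Call the entries of the key strictly between these layers *inner*, and let $Y$ be the set of their images under the members of $\mathcal S$.

The set $Y$ lies in the open rectangle between the two fixed layers. No member of $\mathcal S$ sends a non-inner entry into the rows or columns of this rectangle. Let $p_1<\dots<p_q$ be the positions of $Y$ and $v_1<\dots<v_q$ its values. By (6), $p_q<v_1$.

Replace each point $(p_j,v_l)$ of $Y$ by $(p_{q+1-j},v_{q+1-l})$, and change the mirror images accordingly. The result is an involution of the same length in which the pattern formed by $Y$ has been rotated by $180^\circ$. By Lemma 6, no member of $\mathcal S$ uses any of the altered mirror images. Each member of $\mathcal S$ thus becomes an occurrence of the pattern in which the inner entries have been rotated, which is the pattern with switch $t$ reversed.

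Distinct occurrences remain distinct, and their address is unchanged. The rotation exchanges the two layers numbered $j$ for each $j<i$ and leaves the layers numbered $i$ in place. The same index $i$ is therefore selected for the new pair, and repeating the operation returns the original pair. ∎

## 4. Distinguishing the counting sequences

### 4.1. Recovering the data

The numbers $S_t(\pi)$ are binomially weighted moments of the sequence $M_\pi$. Such moments were used to reconstruct words by Krasikov and Roditty [12]. We bound the number that can vanish by counting zeros of an analytic function, in the spirit of Borwein, Erdélyi, and Kós [5].

We use a standard consequence of Jensen's formula. If $F$ is analytic on $|z|\le2d$ and $F(0)\ne0$, then $F$ has at most $\log_2\big(\max_{|z|\le2d}|F(z)|/|F(0)|\big)$ zeros in $|z|\le d$.

**Lemma 8.** *For each round, the numbers $S_t(\pi)$, with $t$ in that round, determine $\pi$.*

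*Proof.* Let $\pi\ne\pi'$, and let $y^*+1$ be the last position at which their functions $h$ differ. Put $\Delta(y)=M_\pi(y)-M_{\pi'}(y)$ for $0\le y\le P$, and $\Delta(y)=0$ for $y<0$.

We have $\Delta(y)=0$ for $y>y^*$. Each summand of $M_\pi(y^*)$ is weakly increasing in $h(y^*+1)$, and the first equals $h(y^*+1)$. Hence $\Delta(y^*)$ is a nonzero integer. Also $|\Delta(y)|\le Pm\le2m^2$ for all $y$.

Define
$$F(z)=\sum_{i=0}^{d}\Delta(y^*-i)\prod_{j=0}^{i-1}\frac{z-j}{z+a-1-j}.$$
For $|z|\le2d$ and $0\le j<d$, each numerator has modulus at most $3d$, and each denominator has modulus at least $a-3d\ge6d$. Thus $F$ is analytic on this disk and bounded there by $4m^2$. Since $|F(0)|=|\Delta(y^*)|\ge1$, it has at most $\log_2(4m^2)<s$ zeros in $|z|\le d$.

Position $y^*+1$ belongs to some strip. The given round has $s$ blocks immediately before that strip. For these blocks the integers $D_t=y^*-x_t$ are distinct and lie in $[0,d]$, and
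$$S_t(\pi)-S_t(\pi')=\sum_{i=0}^{D_t}\binom{D_t-i+a-1}{a-1}\Delta(y^*-i)=\binom{D_t+a-1}{a-1}F(D_t).$$
At least one of these $s$ differences is therefore nonzero. ∎

### 4.2. Choosing the switches

One counting sequence does not reveal $S_t(\pi)$, because Proposition 7 compares two sequences. However, if the difference of two random variables has large entropy, then one of them must have large entropy. We choose that one at every step.

*Proof of Theorem 1.* The upper bound is immediate. For the lower bound, let $\pi$ be uniformly distributed over the generic permutations, and write $H$ for Shannon entropy in bits. Set
$$Y_t=\big|\operatorname{Av}^I_{n_t}(\beta(\pi,\xi))\big|,\qquad Y_{<t}=(Y_1,\dots,Y_{t-1}).$$
By Proposition 7, $Y_t$ depends only on $\pi$ and $\xi_1,\dots,\xi_t$.

We choose the switches successively, with choices that do not depend on the outcome $\pi$. Once $\xi_1,\dots,\xi_{t-1}$ are fixed, the two candidates $Y_t^0$ and $Y_t^1$ satisfy $Y_t^0-Y_t^1=S_t(\pi)$. Hence
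$$H(S_t(\pi)\mid Y_{<t})\le H(Y_t^0\mid Y_{<t})+H(Y_t^1\mid Y_{<t}).$$
Choose $\xi_t$ so that
$$H(Y_t\mid Y_{<t})\ge\tfrac12H(S_t(\pi)\mid Y_{<t}). \tag{8}$$

Let $\mathbf Y_j=(Y_1,\dots,Y_{jNs})$ be the terms obtained in the first $j$ rounds, and put $e_j=H(\pi\mid\mathbf Y_j)$. Every $Y_t$ is a function of $\pi$. The chain rule, (8), and the fact that conditioning cannot increase entropy give
$$e_{j-1}-e_j=\sum_{t\in\text{round }j}H(Y_t\mid Y_{<t})\ \ge\ \frac12\sum_{t\in\text{round }j}H(S_t(\pi)\mid\mathbf Y_j)\ \ge\ \frac12e_j ,$$
where the last step uses subadditivity and Lemma 8. Therefore $e_j\le\frac23e_{j-1}$, and
$$e_s\le(2/3)^{3\log_2m}\log_2m!\le m^{-7/4}\,m\log_2m<1 .$$

By Lemma 2, $H(\mathbf Y_s)=H(\pi)-e_s\ge\log_2(m!/4)$, so $\mathbf Y_s$ takes at least $m!/4$ values. Different values come from patterns of length $k$ whose counting sequences differ at one of the lengths $n_1,\dots,n_T<2k$. Finally,
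$$W_k\ge\frac{m!}{4}\ge\frac{k!}{4\,k^{k-m}}=k!\,\exp\!\big(-O(k^{3/4}\log^8k)\big). \qquad∎$$

## 5. Concluding remarks

In this paper we determined the number of Wilf classes for involutions up to a subexponential factor. The same lower bound holds when only fixed-point-free involutions are counted. The bijection in Proposition 7 preserves the number of fixed points, and the involutions of length $n_t$ counted in Proposition 4 have none.

The exponent $3/4$ comes from balancing two costs. Up to logarithmic factors, $N$ strips require about $m/N$ marks and about $N$ blocks, each of size at least $\sqrt m$. We do not expect this exponent to be optimal.

Our argument uses only the first $2k$ terms of each sequence. It does not address the asymptotic conjectures of [3] for the patterns $1324$ and $4231$. It also falls short of showing that a typical pattern is determined up to symmetry by its counting sequence. Four symmetries of the square preserve involutions, so $W_k\le(1+o(1))\,k!/4$. We expect that they account for almost all equivalences.

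**Conjecture 9.** $W_k\sim k!/4$.
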